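# A short proof of the central limit theorem for the defect of random hyperspherical harmonics, with a polynomial rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossi proved that the normalized defect of a Gaussian spherical harmonic of even degree $\ell$ on $\mathbb S^d$ is within Wasserstein distance $O((\log\ell)^{-1/4})$ of a standard Gaussian. We give a short finite-dimensional proof that works for all $d\ge2$ at once. It yields the stronger bound $O(\ell^{-(2d-3)/60})$.

## 1. Introduction

Fix $d\ge2$ and let $dx$ be the uniform probability measure on $\mathbb S^d$. Let $Y_1,\dots,Y_n$ be a real orthonormal basis of the spherical harmonics of degree $\ell\ge 1$. Their number $n$ is of order $\ell^{d-1}$. With $\xi$ a standard Gaussian vector in $\mathbb R^n$, put

$$u_x=n^{-1/2}(Y_1(x),\dots,Y_n(x))^{\top},\qquad T_x=\langle \xi,u_x\rangle,\qquad D=\int \operatorname{sgn}(T_x)\,dx,\qquad \sigma^2=\mathbb ED^2 .$$

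Then $T$ is the random hyperspherical harmonic of degree $\ell$. The centered variable $D$ is its *defect*, up to a factor $|\mathbb S^d|$ that cancels in $D/\sigma$. For odd $\ell$ we have $T_{-x}=-T_x$ and hence $D=0$, so from now on $\ell$ is even.

Let $Z\sim N(0,1)$, and let $d_W(X,Z)$ be the supremum of $|\mathbb E\psi(X)-\mathbb E\psi(Z)|$ over $1$-Lipschitz functions $\psi$.

**Theorem.** *For every $d\ge2$ there is a constant $C_d$ such that, for all even $\ell\ge2$, we have $\sigma>0$ and*
$$d_W(D/\sigma,Z)\le C_d\,\ell^{-(2d-3)/60}.$$
*In particular $d_W(D/\sigma,Z)=O((\log\ell)^{-1/4})$, and $D/\sigma\to Z$ in law.*

### Previous results

For $d=2$, Marinucci and Wigman found the asymptotic variance [MW1] and proved the central limit theorem [MW2]. Rossi [R, Theorem 1.3] proved the bound $O((\log \ell)^{-1/4})$ for all $d\ge2$. To my knowledge this is still the best known rate, and no simpler proof has appeared.

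Later work treats neighbouring problems:

- variances of the individual Hermite components [GMT];
- total variation bounds for smooth functionals of Hermite rank two [CGR];
- logarithmic rates for non-smooth functionals of Euclidean fields [MRZ];
- the central limit theorem for the defect of Euclidean random waves [G].

### What is new

The proof in [R] truncates the Wiener chaos expansion of $D$ and relies on four technical ingredients. We replace each of them.

| Ingredient in [R] | Replacement here |
|---|---|
| Asymptotics of all odd Gegenbauer moments, imported from [MR], and the value of a triple Bessel integral | A lower bound on $\sigma$, from the fact that correlations are at least $-1/2$ |
| Estimates of four-point integrals, imported from [MR] | The inequality $\Vert AB\Vert\le\Vert A\Vert\,\Vert B\Vert$ |
| A fourth-cumulant computation for the third chaos, through sums of Gaunt integrals | The trace of one scalar matrix |
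| Malliavin calculus, the product formula for multiple integrals, and the resulting combinatorial sums | The Poincaré inequality in $\mathbb R^n$, applied five times |

The last replacement also improves the rate. The combinatorial sums grow exponentially with the truncation level, whereas five derivatives cost only a power of the smoothing parameter.

We use no result from [R] or [MR]. The exact variance asymptotics, a separate proposition of [R], are neither needed nor reproved. We have not tried to optimize the exponent.

The general framework is known. Combining Stein's method with Gaussian integration by parts is due to Chatterjee [C] and to Nourdin and Peccati (see [NP]), and we use the variant found in [NZ, NNP]. Applying the Poincaré inequality to the resulting kernel is the idea behind second order Poincaré inequalities [C, NPR]. Iterating the Poincaré inequality is a standard device; see for example [GS]. The fact that high moments of a covariance function are dominated by its peak is used for Euclidean fields in [MRZ].

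## 2. Notation and classical facts

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$. For a vector, matrix or array, $|A|$ is the Euclidean norm of its entries. The operator norm is $\|A\|$, so that $|AB|\le |A|\,\|B\|$.

**Spherical harmonics.** Orthonormality, together with orthogonality to constants, gives $\int u_xu_x^\top dx=I/n$ and $\int u_x\,dx=0$. We also use three textbook facts.

- *Addition formula* [AH, Theorem 2.9]. We have $\rho(x,y):=\langle u_x,u_y\rangle=G(x\cdot y)$, where the normalized Gegenbauer polynomial $G$ is even, has degree $\ell$, and satisfies $G(1)=1$. Thus $|u_x|=1$ and $|\rho|\le1$.
- *Funk–Hecke formula* [AH, Theorem 2.22]. For each continuous $k$ on $[-1,1]$ there is a scalar $\mu$ such that $\int k(x\cdot y)\,u_y\,dy=\mu u_x$ for all $x$.
- *Decay* [S, Theorem 7.32.2]. We have $|G(\cos\theta)|\lesssim\min\{1,(\ell\theta)^{-(d-1)/2}\}$ for $0<\theta\le\pi/2$.

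The integral in $y$ of a function of $\rho(x,y)$ does not depend on $x$, and we omit the variables. Integrate the decay bound against $\theta^{d-1}d\theta$. Since $G$ is even, $\frac32(d-1)\ge d-\frac12$ and $\frac52(d-1)>d$, we obtain

$$\int|\rho|^3\lesssim\ell^{1/2-d},\qquad \int|\rho|^5\lesssim\ell^{-d}. \tag{1}$$

Regard $u_x^{\otimes q}$ as a column vector of length $n^q$, with $u_x^{\otimes0}=1$. Since $\langle u_x^{\otimes q},u_y^{\otimes q}\rangle=\rho(x,y)^q$, the moments of $\rho$ satisfy

$$m_q:=\int\rho^q=\Big|\int u_x^{\otimes q}\,dx\Big|^2\ge0,\qquad m_1=0,\qquad m_2=\frac1n .$$

**Gaussian facts.** We use the following; see [NP].

- For $\Psi\in C^1(\mathbb R^n)$ with bounded gradient, we have *integration by parts*, $\mathbb E[\langle\xi,u\rangle\Psi(\xi)]=\mathbb E\langle u,\nabla\Psi(\xi)\rangle$, and the *Poincaré inequality*, $\operatorname{Var}\Psi(\xi)\le\mathbb E|\nabla\Psi(\xi)|^2$.
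- *Stein's lemma* [NP, §3.5]. For square-integrable $W$, we have $d_W(W,Z)\le\sup|\mathbb E[\varphi'(W)-W\varphi(W)]|$. The supremum is over $\varphi\in C^1(\mathbb R)$ with $|\varphi'|\le1$.
- Let $\|v\|_\gamma^2=\mathbb Ev(Z)^2$, and let $\hat v_j$ be the coefficients of $v$ in the orthonormal Hermite basis, whose $j$-th element has the parity of $j$. If $\|v\|_\gamma$ and $\|w\|_\gamma$ are finite, then

$$\mathbb E[v(T_x)w(T_y)]=\sum_{j\ge0}\hat v_j\hat w_j\,\rho(x,y)^j,\qquad \sum_{j\ge 0}|\hat v_j\hat w_j|\le\|v\|_\gamma\|w\|_\gamma . \tag{2}$$

## 3. Two lemmas

**Lemma 1.** *We have $\ell^{-d}\lesssim\sigma^2$, and $m_q\lesssim\sigma^2$ uniformly over odd $q$.*

*Proof.* Let $s_q$ be the Hermite coefficients of $\operatorname{sgn}$. By (2),
$$\sigma^2=\sum_{q\text{ odd}}s_q^2\,m_q,$$
and every term is nonnegative. We have $s_3\ne0$ because $\mathbb E|Z|^3-3\mathbb E|Z|=-\sqrt{2/\pi}$. Also, infinitely many $s_q$ are nonzero because $\operatorname{sgn}$ is not a polynomial.

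For $t\in[0,1]$, choose $x,y,z\in\mathbb S^2\subset\mathbb S^d$ with pairwise inner products $t$. Then
$$0\le|u_x+u_y+u_z|^2=3+6G(t).$$
Since $G$ is even, it follows that $\rho\ge-\frac12$ everywhere.

Next, $G(\cos\theta)$ is a trigonometric polynomial of degree $\ell$ bounded by $1$. By Bernstein's inequality its derivative is bounded by $\ell$. Hence $\rho(x,\cdot)\ge\frac34$ on the cap of radius $1/(4\ell)$ around $x$.

Combining these two bounds with (1), we get, for odd $q\ge5$,
$$m_q\ \ge\ c\,(3/4)^q\ell^{-d}-2^{5-q}\int|\rho|^5\ \ge\ \big(c\,(3/4)^q-C\,2^{-q}\big)\ell^{-d},$$
where $c,C>0$ depend only on $d$. Fix one odd $q=q(d)\ge 5$ for which $s_q\neq0$ and the bracket is positive. This gives $\ell^{-d}\lesssim\sigma^2$.

Finally, $m_1=0$ and $m_3\le\sigma^2/s_3^2$, while for $q\ge5$ we have $m_q\le\int|\rho|^5\lesssim\ell^{-d}\lesssim\sigma^2$. ∎

For integers $a,b\ge0$ and a bounded measurable function $w$ on the sphere, define the $n^a\times n^b$ matrices

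$$M_{a,b}[w]=\int w(x)\,u_x^{\otimes a}(u_x^{\otimes b})^\top dx,\qquad M_{a,b}=M_{a,b}[1].$$

Put
$$\varepsilon=\ell^{-(2d-3)/4}.$$
The next lemma says that, in the cases we need, these matrices have Euclidean norm $O(\sigma)$ but operator norm only $O(\varepsilon\sigma)$.

**Lemma 2.** *The following bounds hold uniformly in $a$ and $b$.*

1. *If $v$ is bounded and $v(-t)=(-1)^{a+b+1}v(t)$, then $\mathbb E|M_{a,b}[v(T)]|^2\lesssim\sigma^2\|v\|_\gamma^2$. In particular, $|M_{a,b}|\lesssim\sigma$ when $a+b$ is odd.*
2. *If $a\ge1$ and $b\ge3$, then $\|M_{a,b}[w]\|\lesssim\varepsilon\sigma\|w\|_\infty$.*
3. *If $a,b\ge1$ and $a+b$ is odd, then $\|M_{a,b}\|\lesssim\varepsilon\sigma$.*

*Proof.* (1) We have $|M_{a,b}[w]|^2=\iint w(x)w(y)\rho^{a+b}\,dx\,dy$. So formula (2) gives
$$\mathbb E|M_{a,b}[v(T)]|^2=\sum_j\hat v_j^2\,m_{j+a+b}.$$
By the parity of $v$, only odd indices $j+a+b$ occur, and Lemma 1 applies.

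(2) Define $U_a:L^2(\mathbb S^d)\to\mathbb R^{n^a}$ by $U_ap=\int p(x)u_x^{\otimes a}dx$. Then $M_{a,b}[w]=U_a\,w\,U_b^*$, where $w$ acts by multiplication. Since $2|p(x)p(y)|\le p(x)^2+p(y)^2$,
$$|U_ap|^2=\iint p(x)p(y)\rho^a\,dx\,dy\le\int|\rho|^a\cdot\int p^2 .$$
Thus $\|U_a\|^2\le m_2=1/n$ for $a\ge2$. The same bound holds for $a=1$, because $U_1U_1^*=I/n$. For $b\ge3$, estimate (1) and Lemma 1 give $\|U_b\|^2\le\int|\rho|^3\lesssim\ell^{1/2}\sigma^2$. Therefore
$$\|U_a\|^2\|U_b\|^2\lesssim\ell^{3/2-d}\sigma^2=\varepsilon^2\sigma^2 .$$

(3) By part 2 and transposition, only the case $(a,b)=(1,2)$ remains. By the Funk–Hecke formula, the matrix
$$M_{1,2}M_{1,2}^\top=\iint\rho^2\,u_xu_y^\top\,dx\,dy=\mu\int u_xu_x^\top dx$$
is a multiple of the identity. Its trace is $\iint\rho^3=m_3$. Hence $\|M_{1,2}\|^2=m_3/n\lesssim\varepsilon^2\sigma^2$. ∎

The identity $M_{1,2}M_{1,2}^\top=(m_3/n)I$ just proved is a coordinate-free form of [R, Lemma 1.5].

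## 4. Proof of the theorem

**Step 1: smoothing.** Let $\lambda\ge1$, to be chosen later, and put
$$f(t)=\tanh(\lambda t),\qquad W=\sigma^{-1}\int f(T_x)\,dx .$$
The function $f-\operatorname{sgn}$ is odd, and $\|f-\operatorname{sgn}\|_\gamma^2\le\int_{\mathbb R}(1-\tanh\lambda|t|)^2dt\lesssim1/\lambda$. Lemma 2(1) with $a=b=0$ gives $\mathbb E(W-D/\sigma)^2\lesssim1/\lambda$. Since $\mathbb E(D/\sigma)^2=1$, it follows that

$$\mathbb E|W-D/\sigma|+|1-\mathbb EW^2|\lesssim\lambda^{-1/2}. \tag{3}$$

**Step 2: integration by parts.** Put
$$h=f',\qquad g(t)=\int_0^1\mathbb E\,h\big(st+\sqrt{1-s^2}\,Z\big)\,ds .$$
Both functions are smooth and even, and

$$\|g^{(k)}\|_\infty\le\|h^{(k)}\|_\infty\lesssim\lambda^{k+1}\qquad(0\le k\le5). \tag{4}$$

Write $Z_s=st+\sqrt{1-s^2}\,Z$. Integration by parts in $Z$ gives $\frac{d}{ds}\mathbb Ef(Z_s)=t\,\mathbb Eh(Z_s)-s\,\mathbb Eh'(Z_s)$. Integrating over $s\in[0,1]$ and using $\mathbb Ef(Z)=0$, we find
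$$f(t)=tg(t)-g'(t).$$

Let $\varphi\in C^1$ with $|\varphi'|\le1$. Integration by parts with $u=u_x$ and $\Psi=g(T_x)\varphi(W)$ now yields
$$\mathbb E[f(T_x)\varphi(W)]=\mathbb E\big[g(T_x)\,\varphi'(W)\,\langle u_x,\nabla W\rangle\big].$$
Here and below, gradients are taken in $\xi$, so $\nabla W=\sigma^{-1}\int h(T_y)u_y\,dy$. Integrating over $x$ gives
$$\mathbb E[W\varphi(W)]=\sigma^{-2}\,\mathbb E[\varphi'(W)\,\Gamma],\qquad \Gamma=\iint g(T_x)\,\rho(x,y)\,h(T_y)\,dx\,dy .$$

The choice $\varphi(t)=t$ shows that $\mathbb E\Gamma=\sigma^2\mathbb EW^2$. Stein's lemma gives $d_W(W,Z)\le\mathbb E|1-\Gamma/\sigma^2|$. Together with (3), this yields

$$d_W(D/\sigma,Z)\lesssim\lambda^{-1/2}+\sigma^{-2}\sqrt{\operatorname{Var}\Gamma}. \tag{5}$$

**Step 3: the variance of $\Gamma$.** Let $\nabla^k\Gamma$ be the array of all $k$-th partial derivatives of $\Gamma$. The Poincaré inequality gives $\operatorname{Var}\Gamma\le\mathbb E|\nabla\Gamma|^2$. Applied to each entry, it also gives $\mathbb E|\nabla^k\Gamma|^2\le|\mathbb E\nabla^k\Gamma|^2+\mathbb E|\nabla^{k+1}\Gamma|^2$. Hence

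$$\operatorname{Var}\Gamma\le\sum_{k=1}^4|\mathbb E\nabla^k\Gamma|^2+\mathbb E|\nabla^5\Gamma|^2. \tag{6}$$

We take five derivatives so that at least three of them fall on the same factor of $\Gamma$.

Since $\nabla T_x=u_x$, the product rule writes $\nabla^k\Gamma$ as a sum of $2^k$ arrays. Each is a rearrangement of the entries of one of the following matrices, with $a+b=k$:

$$X_{a,b}=\iint g^{(a)}(T_x)\,h^{(b)}(T_y)\,\rho(x,y)\,u_x^{\otimes a}(u_y^{\otimes b})^\top dx\,dy=M_{a,1}[g^{(a)}(T)]\;M_{1,b}[h^{(b)}(T)].$$

We will use only that $g$ and $h$ are even and that their $k$-th derivatives are $O(\lambda^{k+1})$. Exchanging $g$ and $h$ and transposing if necessary, we may therefore assume $a\le b$.

*Case $a+b=5$.* Here $b\ge3$, so Lemma 2(2) bounds the operator norm of the second factor for every $\xi$. Since $g^{(a)}$ has the parity of $a$, Lemma 2(1) applies to the first factor. By (4),
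$$\mathbb E|X_{a,b}|^2\lesssim\sigma^2\|g^{(a)}\|_\gamma^2\cdot\varepsilon^2\sigma^2\|h^{(b)}\|_\infty^2\lesssim\varepsilon^2\sigma^4\lambda^{14}.$$

*Case $1\le a+b\le4$.* Here $b\ge1$. Let $\alpha_j$ and $\beta_j$ be the Hermite coefficients of $g^{(a)}$ and $h^{(b)}$. By (2),
$$\mathbb EX_{a,b}=\sum_{j\ge0}\alpha_j\beta_j\,M_{a,j+1}\,M_{j+1,b}.$$
A term vanishes unless $j\equiv a\equiv b\pmod 2$. In that case $a+j+1$ and $j+1+b$ are both odd, so parts 1 and 3 of Lemma 2 give $|M_{a,j+1}|\lesssim\sigma$ and $\|M_{j+1,b}\|\lesssim\varepsilon\sigma$. By (2) and (4),
$$|\mathbb EX_{a,b}|\lesssim\varepsilon\sigma^2\sum_j|\alpha_j\beta_j|\le\varepsilon\sigma^2\|g^{(a)}\|_\gamma\|h^{(b)}\|_\gamma\lesssim\varepsilon\sigma^2\lambda^6.$$

**Conclusion.** Substituting both cases into (6) gives $\sqrt{\operatorname{Var}\Gamma}\lesssim\varepsilon\sigma^2\lambda^7$. Then (5) becomes
$$d_W(D/\sigma,Z)\lesssim\lambda^{-1/2}+\varepsilon\lambda^7 .$$
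Choose $\lambda=\varepsilon^{-2/15}\ge1$. Both terms then equal $\varepsilon^{1/15}=\ell^{-(2d-3)/60}$. ∎
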